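\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\lines}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Planar Proof of the Structural Szemer\'edi--Trotter Theorem for Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheffer and Silier studied sets of $n$ lines that have $\Theta(n^{4/3})$ incidences with an $n^\alpha\times n^{1-\alpha}$ Cartesian product, where $1/3<\alpha<1/2$.
They proved that many of the lines belong to large parallel or concurrent families, and that parallel families come with arithmetic structure.
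We give a short proof of their theorem whose only outside ingredient is the Szemer\'edi--Trotter theorem.

The known proof passes through a point--plane incidence bound in three dimensions.
We stay in the plane, and use instead an elementary count that compares the two diagonals of a rectangle.
\end{abstract}

\section{Introduction}

Much of incidence geometry rests on a theorem of Szemer\'edi and Trotter \cite{ST83}.
For a set of points $\pts$ and a set of lines $\lines$ in $\RR^2$, write $I(\pts,\lines)$ for the number of \emph{incidences}, meaning pairs $(p,\ell)\in\pts\times\lines$ with $p\in\ell$.

\begin{theorem}{\bf (Szemer\'edi and Trotter)} \label{th:ST}
All finite sets $\pts$ of points and $\lines$ of lines in $\RR^2$ satisfy
\[ I(\pts,\lines)=O\left(|\pts|^{2/3}|\lines|^{2/3}+|\pts|+|\lines|\right). \]
\end{theorem}

The corresponding structural problem is to describe the configurations of $n$ points and $n$ lines that reach $\Theta(n^{4/3})$ incidences.
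The classical examples of Erd\H os and Elekes use sections of the integer lattice.
Further examples were found by Sheffer and Silier \cite{SS24}, Guth and Silier \cite{GS25}, and Currier \cite{Currier}.
Results about general extremal configurations are scarce; see Solymosi \cite{Solymosi06} and Katz and Silier \cite{KS23}.
More is known for Cartesian products.
Sheffer and Silier \cite{SS24} proved a structural theorem for them, which Dasu, Sheffer, and Shen \cite{DSS25} refined for lattices and related sets.

\parag{The structural result.}
This paper gives a simpler proof of the theorem of Sheffer and Silier \cite[Theorem 1.4]{SS24}, in the following form.
The additive and multiplicative energies $E^+$ and $E^\times$ are defined in Section \ref{sec:energies}.

\begin{theorem} \label{th:main}
Fix $1/3<\alpha<1/2$.
Suppose that a set $\lines$ of $n$ lines has $\Theta(n^{4/3})$ incidences with $A\times B\subset\RR^2$, where $|A|=n^\alpha$ and $|B|=n^{1-\alpha}$.

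\noindent (a) Among the non-axis-parallel lines of $\lines$ with $\Omega(n^{1/3})$ points of $A\times B$, one can find
\begin{itemize}
\item $\Omega(n^{1-\beta}/\log n)$ parallel families of size $\Theta(n^\beta)$ with distinct slopes, for some $\beta\in[1-2\alpha,2/3]$, or
\item $\Omega(n^{1-\gamma}/\log n)$ disjoint concurrent families of size $\Theta(n^\gamma)$ with distinct centers, for some $\gamma\in[1-\alpha,2/3]$.
\end{itemize}
(b) Given parallel families as in (a), one can choose $t\in[n^{2\beta},n^{3\beta}]$ and $\Omega(n^{1-\beta}/\log^2 n)$ of the families, so that the $y$-intercepts of each chosen family have additive energy $\Theta(t)$.
The set $S$ of chosen slopes satisfies
\[ E^\times(S)\cdot t=\Omega(n^{3-\alpha}/\log^{8}n). \]
\end{theorem}

The original statement is slightly weaker, with $\log^{12}n$ in place of $\log^8 n$.
As in \cite{SS24}, part (b) concerns the families supplied by part (a).
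Following \cite{DSS25}, we have made it explicit that their lines contain many points.

\parag{Line energy.}
Both proofs follow Elekes \cite{Elekes97} in treating a non-axis-parallel line as an invertible function $f(x)=cx+d$.
The \emph{line energy} of a finite set $\K$ of such lines is
\[ E(\K)=\left|\left\{(f_1,f_2,f_3,f_4)\in\K^4\ :\ f_1^{-1}\circ f_2=f_3^{-1}\circ f_4\right\}\right|. \]

The proof in \cite{SS24} imports two theorems about this quantity.
The first, by Rudnev and Shkredov \cite{RS}, says that many incidences with a Cartesian product force a large energy.
The second, by Petridis, Roche-Newton, Rudnev, and Warren \cite{PRRW}, says that a large energy forces many parallel or concurrent lines.

Most of the difficulty lies in the second theorem.
Its proof sorts the quadruples by a product of slopes, and encodes each class by points and planes in three dimensions.
It then bounds the number of collinear points, and applies Rudnev's point--plane theorem \cite{Rudnev18} to every class.
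Rudnev's theorem was first derived from the work of Guth and Katz \cite{GK15}.
The appendix of \cite{PRRW}, building on Lund and Petridis \cite{LP}, derives its real case from Beck's theorem \cite{Beck83}.
The route through that appendix is the simplest earlier proof that we know.

\parag{Our approach.}
For $f,g\in\K$, set
\begin{equation} \label{eq:Kfg}
\K_{f,g}=\{u\in\K\ :\ g\circ u^{-1}\circ f\in\K\}.
\end{equation}
The sizes of these sets add up to $E(\K)$.
Our main observation (Lemma \ref{le:diagonals}) is that, if no slope occurs more than $m$ times in $\K$, then the lines of an average $\K_{f,g}$ cross in at most $m|\K|$ points.
This is a pure counting statement, with no incidence bound in its proof and no assumption about concurrency.
By Beck's theorem, a large set of lines with few crossing points contains a large parallel or concurrent family.

This observation takes the place of the decomposition into classes, the passage to three dimensions, the collinearity check, and the point--plane theorem.
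What remains of both imported theorems follows from a single consequence of Theorem \ref{th:ST}, namely Lemma \ref{le:moment}.
We also have no need for the two-sided regularization of the lines in \cite[Lemma 5.1]{SS24}.

Several ideas below come from earlier work.
Bounding an energy by fixing two entries of a quadruple and applying Beck's theorem to the choices for a third is due to Lund and Petridis \cite{LP}.
The authors of \cite{PRRW} report that an earlier draft of theirs followed this approach for line energy.
They also use the product of the slopes as an invariant, and in their encoding our diagonals become lines of $\RR^3$.
So Lemma \ref{le:diagonals} is a planar counterpart of their argument, and our contribution is the rectangle symmetry that proves it directly.
Lemma \ref{le:lower} is a special case of the theorem of Rudnev and Shkredov, proved by their method.
Section \ref{sec:main} is a shortened form of the deduction in \cite{SS24}.
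All of these steps are proved here in full.

\section{Preliminaries}

Throughout, $n$ is sufficiently large.
The implicit constants in this section are absolute.

\parag{Rich lines.}
We use the standard equivalent form of Theorem \ref{th:ST}: given $N$ points and $r\ge2$, only $O(N^2/r^3+N/r)$ lines contain $r$ or more of the points.

\begin{lemma} \label{le:moment}
Suppose that $\pts\subset\RR^2$ has $N$ points, at most $M$ of them on any line.
For every $r\ge2$,
\[ \sum_{\ell\,:\,|\ell\cap\pts|\ge r}|\ell\cap\pts|^2=O\left(N^2/r+MN\right). \]
\end{lemma}
\begin{proof}
The lines with $2^jr\le|\ell\cap\pts|<2^{j+1}r$ contribute $O(N^2/(2^jr)+2^jrN)$.
Sum this over the integers $j\ge0$ with $2^jr\le M$.
\end{proof}

\parag{Crossing points.}
A \emph{crossing point} of a set of lines $\K$ is a point of $\RR^2$ that lies on at least two of the lines.
Let $\cross(\K)$ be the number of such points.
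The next lemma is the dual form of Beck's theorem \cite{Beck83}, with its usual proof.

\begin{lemma}{\bf (Beck)} \label{le:beck}
Suppose that $\K$ is a finite set of non-vertical lines, with at most $M$ lines through any point and at most $M$ lines of any slope.
Then $|\K|=O(M+\cross(\K)^{1/2})$.
\end{lemma}
\begin{proof}
Represent the line $y=cx+d$ by the point $(c,d)$.
Lines with a given slope become points on a vertical line, and lines through $(x_0,y_0)$ become points on the line $d=y_0-x_0c$.
Thus, at most $M$ of the new points are collinear.

We count the ordered pairs of lines of $\K$.
At most $M|\K|$ pairs have equal slopes.
At most $r^2\cross(\K)$ pairs cross at a point that lies on fewer than $r$ lines.
Lemma \ref{le:moment}, applied to the new points, bounds the number of remaining pairs.
Hence
\[ |\K|^2\le M|\K|+r^2\cross(\K)+O\left(|\K|^2/r+M|\K|\right). \]
Taking $r$ to be a large constant gives $|\K|^2=O(M|\K|+\cross(\K))$, and the lemma follows.
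\end{proof}

\section{Energies} \label{sec:energies}

We first record a standard inequality for additive energy, and then bound line energy from below and from above.

\parag{Additive and multiplicative energies.}
For a finite $Z\subset\RR$, the energies $E^+(Z)$ and $E^\times(Z)$ count the solutions in $Z^4$ of $z_1+z_4=z_2+z_3$ and of $z_1z_4=z_2z_3$, respectively.
We have $|Z|^2\le E^+(Z)\le|Z|^3$, and scaling $Z$ by a nonzero number does not change $E^+(Z)$.

Any finite sets $Z_1,\dots,Z_4\subset\RR$ satisfy
\begin{equation} \label{eq:four}
\left|\{(z_1,\dots,z_4)\in Z_1\times\dots\times Z_4\ :\ z_2-z_1=z_4-z_3\}\right|\le\max_i E^+(Z_i).
\end{equation}
Indeed, let $r_{ij}(x)$ count the pairs $(z,z')\in Z_i\times Z_j$ with $z'-z=x$, so that $\|r_{ii}\|_2^2=E^+(Z_i)$.
By the Cauchy--Schwarz inequality, the left side of \eqref{eq:four} is $\langle r_{12},r_{34}\rangle\le\|r_{12}\|_2\|r_{34}\|_2$.
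By the same inequality, $\|r_{ij}\|_2^2=\langle r_{ii},r_{jj}\rangle\le\|r_{ii}\|_2\|r_{jj}\|_2$.

\parag{Line energy.}
Every large set of lines that are rich in $A\times B$ has a large energy.

\begin{lemma}{\bf (Rudnev and Shkredov)} \label{le:lower}
Fix $\delta>0$, and let $\alpha,A,B$ be as in Theorem \ref{th:main}.
If $\K$ is a set of non-axis-parallel lines that each contain at least $\delta n^{1/3}$ points of $A\times B$, then
\[ E(\K)=\Omega\left(|\K|^4/n^{1+\alpha}\right), \]
with a constant that depends only on $\delta$.
\end{lemma}
\begin{proof}
Set $r=\delta^2n^{\alpha-1/3}/2$.
Since $\alpha>1/3$ and $n$ is large, $2\le r\le|A|$.
For a line $h$, let $i(h)$ be the number of points of $A\times A$ on $h$, and let $\rho(h)$ be the number of pairs $(f,g)\in\K^2$ with $f^{-1}\circ g=h$.
Then $\sum_h\rho(h)=|\K|^2$ and $\sum_h\rho(h)^2=E(\K)$.

For $y\in B$, let $w(y)$ count the pairs $(f,x)\in\K\times A$ with $f(x)=y$.
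Both $\sum_h\rho(h)i(h)$ and $\sum_y w(y)^2$ count solutions of $f(x')=g(x)$ with $f,g\in\K$ and $x,x'\in A$, but the second sum also requires the common value to be in $B$.
By the Cauchy--Schwarz inequality,
\[ \sum_h\rho(h)i(h)\ge\sum_{y\in B}w(y)^2\ge\frac{(\delta n^{1/3}|\K|)^2}{|B|}=2r|\K|^2. \]
The lines with $i(h)<r$ contribute at most $r|\K|^2$ to the left side.
No line contains more than $|A|$ points of $A\times A$, so the Cauchy--Schwarz inequality and Lemma \ref{le:moment} give
\[ r^2|\K|^4\le\Big(\sum_{i(h)\ge r}\rho(h)i(h)\Big)^2\le E(\K)\sum_{i(h)\ge r}i(h)^2=E(\K)\cdot O\left(|A|^4/r+|A|^3\right). \]
As $r\le|A|$, we obtain $E(\K)=\Omega(r^3|\K|^4/|A|^4)=\Omega(|\K|^4/n^{1+\alpha})$.
\end{proof}

\subsection{The two diagonals of a rectangle}

The following count is the heart of the proof.
It concerns the sets $\K_{f,g}$ from \eqref{eq:Kfg}.

\begin{lemma} \label{le:diagonals}
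If $\K$ is a finite set of non-axis-parallel lines with at most $m$ lines of any slope, then
\[ \sum_{f,g\in\K}\cross(\K_{f,g})\le m|\K|^3. \]
\end{lemma}
\begin{proof}
A \emph{diagonal} is a triple $D=(p,q,\lambda)$, where $p,q\in\RR^2$ and $\lambda\in\RR$.
A pair $(f,g)\in\K^2$ \emph{fits} $D$ if $f$ passes through $p$, $g$ passes through $q$, and the product of their slopes is $\lambda$.
Let $\nu(D)$ be the number of pairs that fit $D$.

In a pair that fits $D$, either line determines the other, since it determines the other's slope.
So two distinct pairs $(f,g)$ and $(f',g')$ that fit $D$ have $f\ne f'$ and $g\ne g'$.
They therefore determine $D$, because $p=f\cap f'$ and $q=g\cap g'$.
The two pairs have the same product of slopes, so each choice of $f,g,f'$ leaves at most $m$ options for $g'$.
This shows that
\begin{equation} \label{eq:pairs}
2\sum_D\binom{\nu(D)}{2}\le m|\K|^3.
\end{equation}

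Passing to the other diagonal of the same axis-parallel rectangle, which may be degenerate, is an involution:
\[ D=\big((x,y),(x',y'),\lambda\big)\quad\longmapsto\quad\overline D=\big((x',y),(x,y'),\lambda\big). \]
Consider $f,g\in\K$ and a crossing point $(x,y)$ of $\K_{f,g}$.
Define $D$ by taking $x'=f^{-1}(y)$, $y'=g(x)$, and $\lambda$ equal to the product of the slopes of $f$ and $g$.
Then $(f,g)$ fits $\overline D$.
If $u\in\K_{f,g}$ passes through $(x,y)$, then the line $u^*=g\circ u^{-1}\circ f$ belongs to $\K$ and satisfies
\[ u^*(x')=g(u^{-1}(y))=g(x)=y'. \]
The slopes of $u$ and $u^*$ multiply to $\lambda$, so $(u,u^*)$ fits $D$.
There are at least two such lines $u$, and so $\nu(D)\ge2$.

The crossing point is the first entry of $D$, so distinct triples $(f,g,(x,y))$ yield distinct triples $(f,g,D)$.
Since $k\le1+\binom k2$ for every integer $k\ge0$, we conclude that
\[ \sum_{f,g\in\K}\cross(\K_{f,g})\le\sum_{D\,:\,\nu(D)\ge2}\nu(\overline D)\le\sum_D\left[\binom{\nu(D)}2+\binom{\nu(\overline D)}2\right]. \]
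The last sum is the left side of \eqref{eq:pairs}.
\end{proof}

The real case of the energy bound of \cite{PRRW} is now immediate.

\begin{corollary} \label{co:upper}
Let $m\le M$.
If $\K$ is a finite set of non-axis-parallel lines, with at most $m$ lines of any slope and at most $M$ lines through any point, then
\[ E(\K)=O\left(M|\K|^2+m^{1/2}|\K|^{5/2}\right), \]
with an absolute constant.
\end{corollary}
\begin{proof}
The equation $u^{-1}\circ f=g^{-1}\circ v$ says that $v=g\circ u^{-1}\circ f$, so $E(\K)=\sum_{f,g}|\K_{f,g}|$.
Lemma \ref{le:beck} gives $|\K_{f,g}|=O(M+\cross(\K_{f,g})^{1/2})$.
By the Cauchy--Schwarz inequality and Lemma \ref{le:diagonals}, $\sum_{f,g}\cross(\K_{f,g})^{1/2}\le|\K|\cdot(m|\K|^3)^{1/2}$.
\end{proof}

\section{The main structural result} \label{sec:main}

It remains to compare the two bounds on line energy.

\begin{proof}[Proof of Theorem \ref{th:main}]
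Choose a constant $\delta>0$ with $I(A\times B,\lines)\ge2\delta n^{4/3}$.
Let $\lines_0$ consist of the non-axis-parallel lines of $\lines$ that contain at least $\delta n^{1/3}$ points of $A\times B$.
The other lines account for at most $2n+\delta n^{4/3}$ incidences.
Hence $I(A\times B,\lines_0)=\Omega(n^{4/3})$, and Theorem \ref{th:ST} gives $|\lines_0|=\Omega(n)$.

\parag{Extracting families.}
For a small constant $0<\eps<1$, set $m=\eps^2n^{1-2\alpha}$ and $M=\eps n^{1-\alpha}$.
Starting from $\lines_0$, we perform the following steps for as long as one of them applies.
If more than $m$ of the remaining lines share a slope, remove all the remaining lines with that slope, as a parallel family.
If more than $M$ of the remaining lines share a point, remove all the remaining lines through that point, as a concurrent family.
The resulting families are disjoint, and no slope or center is used twice.

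Let $\K$ be the set of lines that are left at the end.
Lemma \ref{le:lower} and Corollary \ref{co:upper} give
\[ |\K|^4=O\left(n^{1+\alpha}E(\K)\right)=O\left(n^{1+\alpha}\big(Mn^2+m^{1/2}n^{5/2}\big)\right)=O(\eps n^4), \]
with constants that do not depend on $\eps$.
We fix $\eps$ small enough that $|\K|\le|\lines_0|/2$.
Together, the families then contain $\Omega(n)$ lines.

\parag{The sizes of the families.}
Each line of a family contains at least $\delta n^{1/3}-1$ points of $A\times B$ that are on no other line of that family.
As $|A\times B|=n$, every family has size $O(n^{2/3})$.

Sort the families into $O(\log n)$ classes, by their type and by the interval $[2^j,2^{j+1})$ that contains their size.
Some class contains $\Omega(n/\log n)$ lines, and hence $\Omega(n/(2^j\log n))$ families.
If these families are parallel, then $2^j$ is both $\Omega(n^{1-2\alpha})$ and $O(n^{2/3})$, so $2^j=\Theta(n^\beta)$ for some $\beta\in[1-2\alpha,2/3]$.
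If they are concurrent, then likewise $2^j=\Theta(n^\gamma)$ for some $\gamma\in[1-\alpha,2/3]$.
This proves part (a).

\parag{Slopes and intercepts.}
For part (b), write $Y_c$ for the set of $y$-intercepts of the family with slope $c$.
Each $E^+(Y_c)$ is both $\Omega(n^{2\beta})$ and $O(n^{3\beta})$.
A second dyadic pigeonholing gives $t\in[n^{2\beta},n^{3\beta}]$ and a set $S$ of $\Omega(n^{1-\beta}/\log^2n)$ slopes, such that $E^+(Y_c)=\Theta(t)$ for all $c\in S$.
The union $\lines_S$ of the corresponding families has $\Omega(n/\log^2n)$ lines.
By Lemma \ref{le:lower},
\begin{equation} \label{eq:final}
E(\lines_S)=\Omega(n^{3-\alpha}/\log^8n).
\end{equation}

Four lines $f_i(x)=c_ix+d_i$ of $\lines_S$ satisfy $f_1^{-1}\circ f_2=f_3^{-1}\circ f_4$ exactly when
\[ \frac{c_2}{c_1}=\frac{c_4}{c_3}\qquad\text{and}\qquad\frac{d_2-d_1}{c_1}=\frac{d_4-d_3}{c_3}. \]
The first equation has $E^\times(S)$ solutions in $S^4$.
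Fix one of them, and apply \eqref{eq:four} to the sets $Y_{c_1}/c_1$, $Y_{c_2}/c_1$, $Y_{c_3}/c_3$, and $Y_{c_4}/c_3$.
This shows that the second equation has $O(t)$ solutions.
Thus $E(\lines_S)=O(E^\times(S)\cdot t)$, and part (b) follows from \eqref{eq:final}.
\end{proof}

The formulation in \cite{DSS25} also requires every line in the families to contain only $O(n^{1/3})$ points of $A\times B$.
To obtain this, delete from $\lines_0$ at the start the lines with more than $Cn^{1/3}$ points.
There are $O(n/C^3+n^{2/3})$ such lines, so $\Omega(n)$ lines remain when $C$ is a large constant.
The rest of the proof is unchanged.

\end{document}
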